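\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\gS}{\mathfrak S}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}
\def\beginpf{\noindent {\bf Proof.} \ }

\title[Boson--fermion correspondence in type III]
{On perturbations of the semigroup of shifts and the boson--fermion
correspondence for $E_0$-semigroups of type III}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\sloppy
\noindent
{\small {\bf Abstract.}
Real-linear Hilbert--Schmidt perturbations of the semigroup of shifts give
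rise to two families of $E_0$-semigroups of type III, the Toeplitz CAR flows
and the generalized CCR flows. For perturbations defined by a kernel with at
most a power singularity, we show that the fermion flow is cocycle conjugate
to a boson flow if and only if $\int_0^1h(t)^4t^{-2}dt<\infty$, where $h(t)$
is the Hilbert--Schmidt norm of the commutator of the kernel with the shift.
In particular, Powers' original example of type III is cocycle conjugate to a
generalized CCR flow. On both sides of this threshold we classify the fermion
flows up to cocycle conjugacy and compute their gauge groups.}

\bigskip

\section{Introduction}

Let $(\tau_t)_{t\ge0}$ be the semigroup of right shifts on $L^2(\R_+,\C^N)$,
$N<\infty$. We deal with semigroups $(\tilde\tau_t)$ such that
$\tilde\tau_t-\tau_t$ lies in the Hilbert--Schmidt class $\gS_2$, and with the
$E_0$-semigroups (weakly continuous semigroups of unital endomorphisms of
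$B(H)$) obtained from them by second quantization.

Amosov, Baranov and Kapustin \cite{ABK} found the spectral types of
complex-linear isometric perturbations. Their motivation came from cocycle
perturbations of the Powers flow of shifts \cite{Am}. In the Fock
representation such a perturbation does not change the cocycle conjugacy
class, since it preserves the multiplicity of the shift. Real-linear
perturbations do change it. They produce $E_0$-semigroups of type III, that
is, without intertwining semigroups of isometries, and they do so in two ways.
Isometric perturbations act on the CAR algebra and give the {\it Toeplitz CAR
flows} \cite[Chapter 13]{Arv}, \cite{IS2}, among them the first example of type
III, due to Powers \cite{Po}. Symplectic perturbations act on the CCR algebra
and give the {\it generalized CCR flows} \cite{BS,I1,IS1}, among them the
off-white noises of Tsirelson \cite{Ts}.

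For the unperturbed shift the two constructions give the same flow \cite{PR}.
We ask what remains of this fact in type III, and which perturbations give the
same fermion flow.

Call a $C^1$ function $\phi:(0,\infty)\to M_N(\C)$ a {\it regular kernel} if it
vanishes for large $u$ and, for some $\nu>0$,
\begin{equation}\label{reg}
|\phi(u)|+u|\phi'(u)|\le Cu^{\nu-1}.
\end{equation}
Here $|\cdot|$ is the Hilbert--Schmidt norm of a matrix. We regard
$\C^N$-valued functions as functions of points $x=(s,i)$, $1\le i\le N$.
Inequalities and differences of points refer to their first coordinates. For
$x=(s,i)$ and $y=(t,j)$ with $s<t$ put $\phi(x,y)=\phi(y,x)=\phi_{ij}(t-s)$, and
let
$$
\phi^+(x,y)=\phi(x,y),\qquad \phi^-(x,y)={\rm sgn}(x-y)\,\phi(x,y).
$$
Consider the irreducible representation of the CCR (sign $+$) or of the CAR
(sign $-$) over $L^2(\R_+,\C^N)$, with annihilation operators $c(x)$, in which
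some vector is annihilated by all
\begin{equation}\label{vac}
c(x)-\int\phi^\pm(x,y)\,c^*(y)\,dy .
\end{equation}
For the sign $+$ we require $\|\phi^+\|<1$. This is achieved by shrinking the
support of $\phi$, which does not affect the cocycle conjugacy classes below.
The commutator of the integral operator $\phi^\pm$ with $\tau_t$ has
$\gS_2$-norm
$$
h(t)=\Big(\int_0^\infty|\phi(u)|^2\min(u,t)\,du\Big)^{1/2}<\infty,
$$
and $c(f)\mapsto c(\tau_tf)$ extends to an $E_0$-semigroup $\alpha^\pm_\phi$.
Every Toeplitz CAR flow whose symbol is smooth and tends to a limit at a power
rate is cocycle conjugate to some $\alpha^-_\phi$. For real $\phi$, the flow
$\alpha_\phi^+$ is a generalized CCR flow. Both facts are explained in \S2.

Our first result determines when the correspondence between bosons and fermions
survives the perturbation.

\begin{Thm}\label{thm1}
Let $\phi$ be a regular kernel.

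$1)$ The flows $\alpha^-_\phi$ and $\alpha^+_\phi$ are cocycle conjugate if
\begin{equation}\label{main}
\int_0^1\frac{h(t)^4}{t^2}\,dt<\infty .
\end{equation}

$2)$ If \eqref{main} fails, then $\alpha^-_\phi$ is not cocycle conjugate to any
generalized CCR flow, nor to any flow $\alpha^+_{\tilde\phi}$.
\end{Thm}

The second result does not require \eqref{main}. Recall that the gauge group of
an $E_0$-semigroup is the automorphism group of its product system.

\begin{Thm}\label{thm2}
Let $\phi$, $\tilde\phi$ be regular kernels of sizes $N$, $\tilde N$.

$1)$ The flows $\alpha^-_\phi$ and $\alpha^-_{\tilde\phi}$ are cocycle conjugate
if and only if $N=\tilde N$ and $\phi-U\tilde\phi\,U^T\in L^2(\R_+)$ for some
$U\in U(N)$.

$2)$ The gauge group of $\alpha^-_\phi$ is the semidirect product of the
Heisenberg group $\R\times\C^N$ and the compact group
$K_\phi=\{U\in U(N):\phi-U\phi\,U^T\in L^2(\R_+)\}$.
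\end{Thm}

Let $\alpha^{(s)}$, $s>0$, be the Toeplitz CAR flow with the symbol
$$
\Phi_s(p)=\frac12\begin{pmatrix}1&e^{i\theta(p)}\\ e^{-i\theta(p)}&1\end{pmatrix},
\qquad \theta(p)=(1+p^2)^{-s}.
$$
It is of type III exactly for $s\le1/4$ \cite{IS2}, and $s=1/5$ is Powers'
example.

\begin{Cor}\label{cor}
The flow $\alpha^{(s)}$ is cocycle conjugate to a generalized CCR flow if and
only if $s>1/8$. In particular, this is true for Powers' example. For
$s\le1/4$ the gauge group of $\alpha^{(s)}$ is $(\R\times\C^2)\rtimes SU(2)$, and
the flows $(\alpha^{(s)}_{\lambda t})_{t\ge0}$, $\lambda>0$, are pairwise not
cocycle conjugate.
\end{Cor}

The closest earlier work is that of Izumi and Srinivasan \cite{IS2}. They showed
that an $L^2$ change of the symbol preserves the cocycle conjugacy class,
decided which symbols give type III, and distinguished the flows
$\alpha^{(s)}$, $s\le1/4$, from one another by means of type I factorizations.
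Theorem \ref{thm2} supplies the converse of their first result for regular
kernels. For type I the gauge group was found by Arveson \cite{Arv}. As far as
we know, no flow of type III had been shown to belong to both families, and no
Toeplitz CAR flow had been shown to lie outside the bosonic one. We do not treat
arbitrary admissible symbols in the sense of \cite{Arv}; condition \eqref{reg}
is used throughout.

The starting point is the continuous Jordan--Wigner transformation of Hudson and
Parthasarathy \cite{HP}, which identifies the two Fock spaces. We show that it
extends to the representations \eqref{vac}, which in general are not even
locally equivalent to the Fock one. The boson fields obtained in this way act
irreducibly and are preserved by every isomorphism of product systems. Their
state need not be Gaussian: the two vacua are sums over pairings, and differ by
a sign for each crossing of two pairs. Condition \eqref{main} says that the
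density of crossings is finite.

In \S2 we recall the product systems and compare our model with the usual ones.
The boson fields are constructed in \S\S3--4, and their irreducibility is proved
in \S5. Theorem \ref{thm2} is proved in \S6, and Theorem \ref{thm1} in \S7.

\bigskip

\section{Product systems and equivalent models}

Scalar products are linear in the second argument, and $c^*(f)=\int f(x)c^*(x)dx$.
For an interval $I$, let $\cH^\pm_I$ be the space of the representation
\eqref{vac} with $\R_+$ replaced by $I$. We use two known results.

(A) Two representations of the form \eqref{vac} with bounded kernels (of norm
less than 1 in the boson case) are equivalent if and only if the kernels differ
by an element of $\gS_2$ \cite{Sh,SS}.

Hence $\cH^\pm_{I\cup I'}=\cH^\pm_I\otimes\cH^\pm_{I'}$ if $I'$ adjoins $I$ on the
right. We write $a$ for the fermion annihilators. They act as
$a(f)\otimes\Gamma_{I'}$ for $f\in L^2(I)$ and as $1\otimes a(f)$ for
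$f\in L^2(I')$, where $\Gamma_{I'}$ is the parity operator. On
$\cH^\pm_{\R_+}=\cH^\pm_{(0,t)}\otimes\cH^\pm_{(t,\infty)}$ the flow at time $t$ is
$Y\mapsto1\otimes Y$, so its product system is $E(t)=\cH^\pm_{(0,t)}$. Two flows
are cocycle conjugate if and only if their product systems are isomorphic
\cite{Arv}.

(B) Product systems $E$, $F$ are isomorphic if some isomorphism
$B(E(1))\to B(F(1))$ maps $B(E(t))\otimes1$ onto $B(F(t))\otimes1$ for all $t<1$
\cite[Corollary 7.7]{L}.

In our case $B(E(t))\otimes1$ is the commutant of the fields over $(t,1)$. By (A)
and (B), adding a square integrable kernel to $\phi$ preserves the classes of
$\alpha_\phi^\pm$. It also preserves \eqref{main}. The flows with kernels $\phi$
and $U\phi\,U^T$ are clearly conjugate. This proves the ``if'' part of
Theorem \ref{thm2}, 1).

After normalization, the operators \eqref{vac} are Fock annihilators. They are
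related to $c$ by a real-linear map $R$ with $[R,\tau_t]\in\gS_2$. Thus
$\alpha^\pm_\phi$ is the second quantization of the perturbation
$\tilde\tau_t=R\tau_tR^{-1}$.

A {\it generalized CCR flow} \cite{IS1} is given by two $C_0$-semigroups on a real
Hilbert space with $T_t^*S_t=1$ and $S_t-T_t\in\gS_2$. It acts on the Fock Weyl
operators by $W^0(f+ig)\mapsto W^0(S_tf+iT_tg)$. If $\phi$ is real, then
$\alpha_\phi^+$ has this form with
$$
S_t=A\tau_tA^{-1},\qquad T_t=A^{-1}\tau_tA,\qquad A=(1+\phi^+)^{1/2}(1-\phi^+)^{-1/2}.
$$

A {\it Toeplitz CAR flow} is induced by $(\tau_t)$ in the gauge invariant
quasi-free state whose covariance is a Toeplitz operator $T_\Phi$. Here $\Phi$ is
a projection-valued function on $\R$ whose Hankel operator is in $\gS_2$. Suppose
that for a constant projection $\Phi_\infty$ we have
$$
|\partial^j(\Phi(p)-\Phi_\infty)|\le C(1+|p|)^{-\nu-j},\qquad 0\le j\le3,\quad 0<\nu<1.
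$$
For large $p$ the range of $\Phi(p)$ is the graph of a map
$\hat w(p):{\rm Ran}\,\Phi_\infty\to{\rm Ker}\,\Phi_\infty$ obeying the same
estimates. An $L^2$ change of $\Phi$ preserves the class of the flow \cite{IS2}.
So we may assume that the range is such a graph for all $p$, with $w(u)$ and
$w(-u)$ boundedly supported and satisfying \eqref{reg}. The Toeplitz map is
multiplicative modulo $\gS_1$ on these symbols. Hence $T_\Phi$ differs by a trace
class operator from the projection onto the graph of $T_{\hat w}$, and the two
states are quasi-equivalent \cite{PS}. Interchanging creation and annihilation
over ${\rm Ran}\,\Phi_\infty$, we arrive at \eqref{vac} with a regular
off-diagonal kernel whose blocks are made of $w(u)$ and $w(-u)$.

For $\Phi_s$ we may take $\hat w=i\tan(\theta/2)$. After removing a constant phase
we get
\begin{equation}\label{powers}
\phi(u)=w_s(u)\begin{pmatrix}0&1\\-1&0\end{pmatrix},
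\end{equation}
where $w_s$ is real. If $s\le1/4$, then $w_s(u)\sim c_su^{2s-1}$ as $u\to0$, with
$c_s\ne0$. If $s>1/4$, then $w_s\in L^2$.

\bigskip

\section{Gaussian vectors and the model construction}

From now on $\cH_I=\cH_I^-$, $|I|\le1$, and $X=I\times\{1,\dots,N\}$. Decreasing
$\nu$, we assume that $\nu\le1/4$. We write $|\phi|$ for the kernel
$|\phi(|x-y|)|$ and $*$ for composition of kernels. With compositions taken over
$\R\times\{1,\dots,N\}$, put
$$
\kappa=\sum_{j\ge1}|\phi|^{*j},\qquad \kappa_2=\sum_{j\ge2}|\phi|^{*j}.
$$
If $\phi$ is supported in $(0,\delta)$, then
$|\phi|*|u|^{\nu-1}\le C\delta^\nu|u|^{\nu-1}$. Shrinking the support smoothly, we
may therefore assume that $|\phi|$ has operator norm less than $1/2$, that
$h<1/4$, that $\kappa\in L^1(\R)$, and that $\kappa(u)\le C|u|^{\nu-1}$.

Let $\mathcal F$ be the Fock space over $L^2(X)$, realized as functions of finite
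subsets $\sigma\subset X$. For a finite union of intervals $E$ put
$$
(\beta(x)\xi)(\sigma)=\xi(\sigma\cup\{x\}),\qquad
(\Gamma_E\xi)(\sigma)=(-1)^{|\sigma\cap E|}\xi(\sigma),\qquad G_x=\Gamma_{(x,\infty)}.
$$
The $\beta(x)$ satisfy the CCR, and $a(x)=G_x\beta(x)$ satisfy the CAR \cite{HP}.
By $(x,y)$ we mean the open interval between two points, taken in either order.
For a tuple $x$ we write $\beta(x)=\beta(x_1)\cdots\beta(x_r)$.

For a bounded symmetric kernel $\chi$ define the Gaussian vector
$$
\Psi_\chi(\sigma)=\sum_M(-1)^{{\rm cr}(M)}\prod_{\{y,z\}\in M}\chi(y,z).
$$
Here $M$ runs over the pairings of $\sigma$, whose pairs we call chords, and
${\rm cr}(M)$ is the number of crossings. The number of chords crossing $\{y,z\}$
has the parity of $|\sigma\cap(y,z)|$. Therefore
\begin{gather}
\beta(x)\Psi_\chi=\int\chi(x,y)\beta^*(y)\Gamma_{(x,y)}\Psi_\chi\,dy,\qquad
\Psi_{\chi+\chi'}=e^{Q(\chi')}\Psi_\chi,\label{ann}\\
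Q(\chi)=\iint_{y<z}\chi(y,z)\beta^*(y)\beta^*(z)\Gamma_{(y,z)}
=\iint_{y<z}\chi(y,z)a^*(z)a^*(y).\label{Q}
\end{gather}
Multiplied by $G_x$, the first formula says that $\Psi_\chi$ is annihilated by
$a(x)-\int\chi^-(x,y)a^*(y)dy$.

Let $\phi_n(u)=\vartheta(nu)\phi(u)$, where $0\le\vartheta\le1$ is smooth,
vanishes near 0, and equals 1 on $[1,\infty)$. These kernels are bounded and
satisfy \eqref{reg} uniformly. Constants denoted by $C$ never depend on $n$, and
in \S\S3--4 and Lemma \ref{small} they do not depend on $I$.

\begin{Lem}\label{trace}
For disjoint intervals $J,J'$ we have $\|1_J\phi_n1_{J'}\|_{\gS_1}\le C|J|^\nu$,
and $1_J\phi_n1_{J'}\to1_J\phi1_{J'}$ in $\gS_1$.
\end{Lem}

\beginpf
For dyadic $s$, let $J_s$ be the part of $J'$ at distance between $s$ and $2s$
from $J$. For $y\in J_s$, the $L^2(J)$-norms of $\phi_n(\cdot,y)$ and
$s\,\partial_y\phi_n(\cdot,y)$ are at most $C\min(s,|J|)^{1/2}s^{\nu-1}$. The
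embedding into $L^2(J_s)$ of the Sobolev space with norm
$(\|f\|^2+s^2\|f'\|^2)^{1/2}$ has bounded $\gS_2$-norm. So the block for $J_s$ has
trace norm at most $Cs^\nu\min(1,|J|/s)^{1/2}$. Sum over $s$, and note that the
cutoff does not affect the blocks with $s\ge1/n$.
\qed
\medskip

A {\it weight} is a symmetric function $\mu:X^2\to[-1,1]$ with the following
property. Finitely many points, called marks, cut $I$ into intervals so that $\mu$
is constant on the product of any two of them and equals 1 on the square of each.
We say that weights converge if their marks converge and they converge pointwise
off the limit marks. Put
$$
\Om_n[\mu]=\Psi_{\mu\phi_n}/\|\Psi_{\phi_n}\|,\qquad \Om_n=\Om_n[1].
$$
The operator $\Gamma_E$ acts on $\Om_n[\mu]$ by changing the sign of $\mu$ on the
chords with exactly one end in $E$. By \eqref{ann},
$\Om_n[\mu]=e^{Q((\mu-1)\phi_n)}\Om_n$. Since $\|a^*(f)\|=\|f\|$, Lemma \ref{trace}
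shows that the norm of the exponent is bounded in terms of the number of marks.
It also shows that the exponent converges in norm when $n\to\infty$ and the
weights converge.

Let $\mathcal K$ be a Hilbert space ultrapower of $\mathcal F$ with respect to $n$.
It contains $\Om=(\Om_n)$ and $\Om[\mu]=(\Om_n[\mu])$, and the operators $a(f)$,
$\Gamma_E$ act on it. Since $\phi_n^-\to\phi^-$ in operator norm, the CAR algebra
generates from $\Om$ a copy of $\cH_I$, which we now fix. It contains all
$\Om[\mu]$ and is therefore invariant under $\Gamma_E$. If $\mu$ vanishes on the
chords over one point of $I$ and equals 1 otherwise, then $\Om[\mu]$ is a positive
multiple of the tensor product of two vacua. This realizes the factorization of
\S2, and identifies $\Gamma_J$ with the parity of the factor $\cH_J$.

\begin{Lem}\label{wick}
Let $x$, $x'$ be tuples of distinct points, which are not marks of $\mu$, $\mu'$
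respectively. Then
\begin{equation}\label{dom}
|\la\beta(x')\Om_n[\mu'],\beta(x)\Om_n[\mu]\ra|\le
\|\Om_n[\mu']\|\,\|\Om_n[\mu]\|\sum_M\prod_{\{y,z\}\in M}\kappa(y-z),
\end{equation}
where $M$ runs over the pairings of all the points. For pairs joining $x$ to $x'$
one may replace $\kappa$ by $\kappa_2$. If $n\to\infty$ and, simultaneously,
variable weights converge to $\mu$, $\mu'$, then the scalar product has a limit
depending only on $x,x',\mu,\mu'$.
\end{Lem}

\beginpf
Write $\beta=Ga$ and move all parity operators to the right. We get
$\pm\la a(x')\Om_n[\mu'],a(x)\Gamma_E\Om_n[\mu]\ra$, where $E$ depends only on
$x,x'$. Let $\chi'$, $\chi$ be the antisymmetric kernels of the Gaussian vectors
$\Om_n[\mu']$, $\Gamma_E\Om_n[\mu]$. By Wick's theorem for two Gaussian vectors
\cite{BB}, our expression is the scalar product of these vectors times a Pfaffian
of two-point functions. Up to sign and transposition, the latter are the kernels
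of
$$
\chi(1+\chi'^*\chi)^{-1},\qquad(1+\chi'^*\chi)^{-1}\chi'^*,\qquad
\chi(1+\chi'^*\chi)^{-1}\chi'^*,
$$
the last one being used for pairs joining $x$ to $x'$. Their Neumann series are
dominated termwise by $\kappa$, $\kappa$, $\kappa_2$. This gives \eqref{dom}. The
two-point functions converge by dominated convergence, and the scalar product of
the Gaussian vectors converges by the remarks above.
\qed
\medskip

For fixed $n$, the function $\Psi_{\mu\phi_n}$ is dominated by the boson Gaussian
vector with kernel $|\phi_n|$, whose correlation functions are also bounded by a
constant times the sum in \eqref{dom}. So, for fixed $n$, all the sums and
integrals below converge absolutely.

\bigskip

\section{Boson fields}

Put $\rho(u)=|I|^{-\nu}|u|^{\nu-1}$. With composition over $X$, we have
\begin{equation}\label{rho}
\kappa\le C|I|^\nu\rho,\qquad\rho*\rho\le C\rho,\qquad
\sup_q\iint_{y<q<z}|\phi|(y,z)\,\rho(y-z)\,dy\,dz\le C|I|^\nu .
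\end{equation}
Define the {\it size} $[g]$ of a function $g$ on $X^r$ by
$$
[g]^2=\sum_M\iint|g(x)|\,|g(x')|\prod_{\{y,z\}\in M}\rho_{yz}\;dx\,dx' .
$$
Here $M$ runs over the pairings of the $2r$ variables. An edge $\rho_{yz}$ equals
$\rho(y-z)$ if $y,z$ belong to the same copy of $g$, and $\rho(y-z)+\delta(y,z)$
otherwise. We call the summands diagrams. Clearly
$[f_1\otimes\dots\otimes f_r]\le C_r\prod\|f_i\|_2$. By dominated convergence, a
function of finite size can be approximated in size by step functions.

The kernel $\rho$ is positive definite. Let $\xi$ be the sum of a white noise and
an independent Gaussian field with covariance $\rho$. Let
$H_g=\int|g(x)|\,\xi(x_1)\cdots\xi(x_r)\,dx$, Wick ordered with respect to the white
noise only. Then $[g]^2=\mathbb EH_g^2$. The $L^2$- and $L^4$-norms are equivalent on
Gaussian polynomials of bounded degree \cite[Theorem 5.10]{Ja}. Hence the sum of
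all diagrams on two copies of $g$ and two copies of $k$, with $\delta$ allowed
only between different factors, is
\begin{equation}\label{hyp}
\mathbb E\,H_g^2H_k^2\le C[g]^2[k]^2 .
\end{equation}

A {\it term of degree $r$} is a sequence
\begin{equation}\label{term}
\zeta_n=\int_{X^r}\int_Sk(x,s)\,\beta^*(x)\,\Om_n[\mu_{x,s}]\,ds\,dx,
\end{equation}
where $S$ is a $\sigma$-finite measure space, $\mu_{x,s}$ is a measurable family of
weights with a bounded number of marks, and the size $[\zeta]:=[\int_S|k|\,ds]$ is
finite. For $g$ on $X^m$ of finite size put $P_g=\int g(x)\beta^*(x)\,dx$. In the next
lemma, the constants and the numbers of summands depend only on $\phi$, the
degrees and the numbers of marks. Equalities are understood in $\mathcal K$.

\begin{Lem}\label{terms}
$1)$ We have $\|\zeta_n\|\le C[\zeta]$. Suppose that terms $\zeta^{(j)}$ have a bounded
number of marks and a common majorant of finite size, and that their kernels and
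weights converge almost everywhere to those of $\zeta$. Then
$\|\zeta_n^{(j)}-\zeta_n\|\to0$ as $j,n\to\infty$.

$2)$ $P_g\zeta$ and $P_g^*\zeta$ are finite sums of terms of size at most
$C[g][\zeta]$. If $m\ge1$, then $P_g^*\Om$ is a finite sum of terms of size at most
$C|I|^{\nu/2}[g]$.

$3)$ $\zeta=P_g\Om+\zeta'$, where $g=\int_Sk\,ds$ and $\zeta'$ is a term with
$[\zeta']\le C|I|^\nu[\zeta]$.
\end{Lem}

\beginpf
1) Normal ordering writes the scalar product of two terms as a sum of integrals.
In each of them, some variables of one term are identified with variables of the
other, and the rest enter through the left side of \eqref{dom}. Both claims follow
from Lemma \ref{wick}, \eqref{rho} and dominated convergence. In particular,
factors $\phi_n$ in the kernel of a term may be replaced by $\phi$.

2) Move the annihilators of $P_g^*$ to the right and use \eqref{ann}. Each variable
of $g$ is then either identified with a variable of $k$, or joined by a factor
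bounded by $|\phi|$ to another variable of $g$ or to a new creation point. The
parity operators which appear only change signs and weights. The variables that
are no longer creation points are included in $S$. In a diagram for the size of
the resulting term, integrate out the new creation points. By \eqref{rho}, we get
at most $C$ times a sum of diagrams from \eqref{hyp}. The diagrams for $P_g\zeta$
occur in \eqref{hyp} as they are.

For $P_g^*\Om$, each of the $m$ edges obtained is bounded by $|\phi|$ or by
$|\phi|*(\delta+\rho)*|\phi|$, hence by $C|I|^\nu\rho$. So the square of the size is
at most $C|I|^{m\nu}[g]^2$.

3) By \eqref{ann},
$$
\Om_n[\mu]-\Om_n=\int_0^1Q((\mu-1)\phi_n)\,\Om_n[1+\lambda(\mu-1)]\,d\lambda .
$$
By \eqref{Q}, the remainder $\zeta'$ is a term of degree $r+2$. Its kernel is at most
$2|k(x,s)|\,|\phi|(y,z)$, and vanishes unless the new chord $\{y,z\}$ covers a mark of
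$\mu_{x,s}$. A diagram for $[\zeta']^2$ has two new chords. Fix the old variables and
integrate over the new ones. A path which joins two old variables and contains
$j\ge1$ new chords is bounded by $C|I|^{j\nu}\rho$. A closed loop containing $j$ new
chords is bounded by $C|I|^{j\nu}$, by the last inequality in \eqref{rho}. (For $j=1$
the loop lies in one copy, so its edge has no $\delta$.) What remains is a diagram
for $[\zeta]^2$.
\qed
\medskip

Let $\cD\subset\mathcal K$ be the linear span of the terms. For $f\in L^2(X)$, the
operators $\beta(f)$, $\beta^*(f)$, $a(f)$, $a^*(f)$ and $\Gamma_E$ map terms to sums of
terms. The adjointness and commutation relations pass from $\mathcal F$ to $\cD$.
The adjointness relations show that these operators are well defined on $\cD$. Put
$$
b(f)=\beta(f)+\beta^*(f),\qquad\psi(f)=a(f)+a^*(f).
$$
For an interval $J\subset I$ let $G_J=G_{\sup J}$. The operator $G_J\psi(f1_J)$ is
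selfadjoint, acts in the tensor factor $\cH_J$, and has norm $\|f1_J\|_2$.

\begin{Prop}\label{fields}
The space $\cD$ is dense in $\cH_I$. The operators $b(f)$ are essentially selfadjoint
on $\cD$, and $W(f)=e^{ib(f)}$ is a strongly continuous representation of the Weyl
relations over $L^2(X)$. Along partitions of $I$ into intervals $J$ with mesh
tending to zero,
\begin{gather}
W(f)=\lim\prod_J\exp\big(iG_J\psi(f1_J)\big)\quad\text{strongly},\label{JW}\\
\psi(f)\zeta=\lim\sum_JG_J\,b(f1_J)\zeta,\qquad\zeta\in\cD.\label{invJW}
\end{gather}
\end{Prop}

\beginpf
For $x\in J$ we have $G_Ja(x)=\Gamma_{(x,\sup J)}\beta(x)$ and
$G_J\beta(x)=\Gamma_{(x,\sup J)}a(x)$. The extra parity operator changes signs and
weights only through a shrinking interval. So Lemma \ref{terms}, 1) gives
\eqref{invJW}, and also
\begin{equation}\label{core}
\sum_JG_J\psi(f1_J)\zeta\to b(f)\zeta,\qquad\zeta\in\cD .
\end{equation}
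By induction, the vectors $\zeta=\beta^*(f_1)\cdots\beta^*(f_r)\Om[\mu]$ lie in $\cH_I$.
Any term is a limit of their linear combinations: round the marks and the values
of $\mu_{x,s}$ so that finitely many weights remain, and approximate the
corresponding kernels by step functions. Thus $\cD\subset\cH_I$. It is dense because
it contains $\Om$ and is invariant under $a(f)$, $a^*(f)$.

For $\zeta$ as above, normal ordering and \eqref{dom} give
$\|b(f)^m\zeta\|\le C_\zeta^{m+1}\|f\|^m\sqrt{m!}$. So these are entire analytic
vectors. This yields essential selfadjointness, the Weyl relations and continuity
in $f$. Convergence \eqref{core} on a core implies \eqref{JW}.
\qed
\medskip

By \eqref{JW}, if $f$ is supported in $J$, then $W(f)$ acts in the factor $\cH_J$ and
does not depend on the ambient interval. The construction commutes with
translations. Hence the operators $W_J(v)=W(v1_J)$, $v\in\C^N$, form gauge cocycles.
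Note also that $\Gamma_EW(f)\Gamma_E=W(f-2f1_E)$.

\bigskip

\section{Irreducibility}

We first show that on a short interval the commutant of the Weyl operators is
nearly scalar, to any power of the length.

\begin{Lem}\label{small}
Let $Y$ be a contraction on $\cH_I$ commuting with all $W(f)$, and put
$B(\eta,\zeta)=\la\eta,Y\zeta\ra-\la\Om,Y\Om\ra\la\eta,\zeta\ra$. For all terms
$\eta,\zeta$ and every integer $m\ge0$,
$$
|B(\eta,\zeta)|\le C|I|^{m\nu/2}[\eta][\zeta],
$$
where $C$ depends only on $\phi$, $m$, the degrees and the numbers of marks.
\end{Lem}

\beginpf
We have $B(P_g\eta,\zeta)=B(\eta,P_g^*\zeta)$ and $B(\eta,P_g\zeta)=B(P_g^*\eta,\zeta)$.
For step functions $g$ this holds because $Y$ commutes with the closures of the
$b(f)$. The general case follows by Lemma \ref{terms}.

We use induction on $m$, the case $m=0$ being clear. By Lemma \ref{terms}, 3) and
the induction hypothesis, we may replace $\eta$ by $P_g\Om$. Now
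$B(P_g\Om,\zeta)=B(\Om,P_g^*\zeta)$, so Lemma \ref{terms}, 2) reduces the claim to the
case $\eta=\Om$. In the same way we may then replace $\zeta$ by $P_g\Om$. If the degree
is zero, we get $B(\Om,\Om)=0$. Otherwise $B(\Om,P_g\Om)=B(P_g^*\Om,\Om)$, and the terms
of $P_g^*\Om$ have size at most $C|I|^{\nu/2}[g]$. It remains to apply the induction
hypothesis to them.
\qed

\begin{Prop}\label{irr}
The operators $W(f)$, $f\in L^2(X)$, act irreducibly on $\cH_I$.
\end{Prop}

\beginpf
Let $Y$ be a contraction in their commutant. Fix $\xi$, $\eta$ of the form
$a^*(f_1)\cdots a^*(f_r)\Om$; such vectors are total by \eqref{vac}. We claim that for
an interval $J\subset I$ of length $\eps$,
\begin{equation}\label{incr}
|\la\eta,(\Gamma_JY\Gamma_J-Y)\xi\ra|\le C\eps^2,
\end{equation}
with $C$ independent of $J$ and $Y$.

Write $\cH_I=\cH_J\otimes\cH'$. Let $\mu$ vanish on the chords with exactly one end in
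$J$ and equal 1 otherwise. Then $\Om[\mu]=\Om_J\otimes\xi_0$, where $\Om_J$ is the vacuum
of $\cH_J$ and $\|\xi_0\|\le C$. By Lemma \ref{trace}, $\Om=e^Q\Om[\mu]$ with
$$
Q=\sum_i\lambda_ia^*(g_i)a^*(g_i'),\qquad\sum_i|\lambda_i|\le C\eps^\nu,
$$
where $g_i$, $g_i'$ are unit vectors supported in $J$ and outside $J$, respectively.
Truncate the exponential series at an order exceeding $2/\nu$. We get
$$
\xi=\sum_i\zeta_i\otimes\xi_i+O(\eps^2),\qquad\sum_i\|\xi_i\|\le C .
$$
Here each $\zeta_i$ is obtained from $\Om_J$ by a bounded number of operators $a^*(g)$
with $\|g\|\le1$. Thus $\zeta_i$ is a term on $J$ of bounded size, degree and number of
marks, and it has a definite parity. Expand $\eta$ in the same way.

Only pairs of terms of opposite parity contribute to \eqref{incr}, and such terms are
orthogonal. A slice of $Y$ by two unit vectors of $\cH'$ is a contraction on $\cH_J$
commuting with the Weyl operators over $J$. So Lemma \ref{small} with $m\nu\ge4$ gives
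\eqref{incr}.

Each $G_xYG_x$ is again a contraction in the commutant. By \eqref{incr}, the increments
of $x\mapsto\la\eta,G_xYG_x\xi\ra$ are $O(\eps^2)$, so this function is constant. Hence
$Y$ commutes with all $G_x$. By \eqref{invJW} it commutes with all $\psi(f)$, and so it
is a scalar.
\qed

\bigskip

\section{Isomorphisms of product systems}

For unitary operators write $(V,V')=VV'V^*V'^*$. We use the classical inequality
$\|(V,V')-1\|\le2\|V-1\|\,\|V'-1\|$.
\medskip

\noindent{\bf Proof of Theorem \ref{thm2}.} \
Identify the two product systems by means of a given isomorphism, and mark by a tilde
the operators built from $\tilde\phi$. Divide $I$ into $n$ equal parts. For bounded $f$,
each factor in \eqref{JW} is within $Cn^{-1/2}$ of the identity. The same is true for
$\tilde W$, and factors belonging to different intervals commute. Hence
$$
\big((\tilde W_I(\tilde v),W_I(v)),\,W(f)\big)
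$$
is a strong limit of products of $n$ unitaries, each within $Cn^{-3/2}$ of the identity.
So it equals 1, and by Proposition \ref{irr} the commutator
$(\tilde W_I(\tilde v),W_I(v))$ is a scalar.

This scalar is multiplicative in $I$, $v$ and $\tilde v$, invariant under translations,
and continuous. Therefore it equals $e^{i|I|\mathfrak b(\tilde v,v)}$ for a real bilinear
form $\mathfrak b$. Choose a real-linear map $L:\C^{\tilde N}\to\C^N$ for which
$(W_I(L\tilde v),W_I(v))$ has the same value. Then $\tilde W_I(\tilde v)W_I(L\tilde v)^*$
commutes with all $W_J(v)$, $J\subset I$, and is again a scalar:
$$
\tilde W_I(\tilde v)=e^{i|I|\ell(\tilde v)}W_I(L\tilde v).
$$
By the Weyl relations, $L$ preserves ${\rm Im}\la\cdot,\cdot\ra$ and $\ell$ is real-linear.
Thus $\tilde N\le N$, and by symmetry $\tilde N=N$. Composing the isomorphism with a
suitable gauge cocycle $W_{(0,t)}(v_0)$, we may assume that $\ell=0$. Then
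$\tilde W(f)=W(Lf)$ for all $f$.

Now $\tilde\Gamma_J\Gamma_J$ commutes with all Weyl operators, so it is $\pm1$. The sign
depends only on $|J|$ and is the square of the sign for $|J|/2$. Hence
$\tilde\Gamma_J=\Gamma_J$. For $\zeta\in\cD$ and $\tilde\zeta\in\tilde\cD$ we therefore have
$$
\Big\la\sum_JG_J\tilde b(f1_J)\tilde\zeta,\,\zeta\Big\ra
=\Big\la\tilde\zeta,\,\sum_JG_J\,b(Lf1_J)\zeta\Big\ra ,
$$
and \eqref{invJW} gives $\tilde\psi(f)=\psi(Lf)$. Since $\psi(f)^2=\|f\|^2$, the map $L$ is
isometric. Being symplectic as well, it is a unitary matrix $U$. Thus the
representations \eqref{vac} over $(0,1)$ with kernels $\phi$ and $U\tilde\phi\,U^T$ are
equivalent. By (A), $\phi-U\tilde\phi\,U^T\in L^2(\R_+)$. This proves 1).

The kernels $U\phi\,U^T$ span a finite-dimensional space, in which the square integrable
kernels form an invariant subspace. Hence $K_\phi$ is a closed subgroup, and averaging
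over it changes $\phi$ by an element of $L^2$. So we may assume that $U\phi\,U^T=\phi$ for
$U\in K_\phi$. Let $\Lambda_I(U)$ be the unitary which fixes $\Om$ and implements
$a^*(f)\mapsto a^*(Uf)$. It fixes all $\Om[\mu]$, so it is multiplicative in $I$ as well as
in $U$. By \eqref{JW} it implements $W(f)\mapsto W(Uf)$. Apply the above argument with
$\tilde\phi=\phi$. Together with Proposition \ref{irr}, it shows that every gauge cocycle is,
in a unique way, of the form
\begin{equation}\label{gauge}
e^{i\lambda t}\,W_{(0,t)}(v)\,\Lambda_{(0,t)}(U),\qquad\lambda\in\R,\ v\in\C^N,\ U\in K_\phi .
\end{equation}
This proves 2).
\qed

\bigskip

\section{The boson--fermion correspondence}

In this section $I=(0,1)$, and $s,t$ run over the powers of 2. For an even function $g$ let
$m_t(g)=\|g\|_{L^2(t,2t)}$, and put $m_t=m_t(|\phi|)$, $c_t=t^{1/4}m_t$. Then
$$
h(t)^2\asymp\sum_sm_s^2\min(s,t)=t^{1/2}\sum_sc_s^2\min(s/t,t/s)^{1/2}.
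$$
Hence \eqref{main} is equivalent to $\sum c_t^4<\infty$, and it implies
\begin{equation}\label{cross}
\int_0^\infty|\phi(u)|^2h(u)^2\,du\asymp\sum_{s,t}c_s^2c_t^2\min(s/t,t/s)^{1/2}<\infty .
\end{equation}

\begin{Lem}\label{conv}
Let $g,g'\ge0$ be even, $m_t(g)\le e_tt^{\gamma-1/2}$ and $m_t(g')\le e'_tt^{\gamma'-1/2}$,
where $\nu\le\gamma,\gamma'\le1/4$. Put $\bar e_t=\sum_se_s\min(s/t,t/s)^\nu$, and define
$\bar e'_t$ likewise. Then
$m_t(g*g')\le C\bar e_t\bar e'_t\,t^{\gamma+\gamma'-1/2}$.
\end{Lem}

\beginpf
Split $g$ and $g'$ into dyadic pieces. If one piece has scale comparable to $t$ and the other
has scale $s\lesssim t$, use $L^2*L^1\subset L^2$; the $L^1$-norm of the piece of $g$ of scale
$s$ is at most $Ce_ss^\gamma$. Otherwise both pieces have scales $s\asymp s'\gg t$, and their
convolution is bounded pointwise by $Ce_se'_{s'}s^{\gamma+\gamma'-1}$. Now sum over $s$.
\qed

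\begin{Lem}\label{par}
For every interval $J$ we have $\|(\Gamma_J-1)\Om_n\|\le Ch(|J|)$.
\end{Lem}

\beginpf
Let $a_n(x)=a(x)-\int\phi_n^-(x,y)a^*(y)dy$. The anticommutator of $a_n(f)$ with its adjoint is
at least $\|f\|^2$. So $\int a_n^*(x)a_n(x)dx$ dominates the projection onto $\Om_n^\perp$.
Write $\Gamma_J\Om_n=\Om_n[\mu]$. On this vector $a_n(x)$ acts as the creation operator of
$(\mu-1)\phi_n^-(x,\cdot)$. Hence
$$
1-\la\Om_n,\Gamma_J\Om_n\ra^2\le\|(\mu-1)\phi_n\|_{\gS_2}^2\le16\,h(|J|)^2<1 .
$$
The scalar product is real, nonzero and continuous in $J$. It is therefore positive, and the
claim follows.
\qed
\medskip

\noindent{\bf Proof of Theorem \ref{thm1}, 1).} \
By Lemma \ref{conv} with $\gamma=\gamma'=1/4$, we have $m_t(|\phi|*|\phi|)\le C\bar c_t^{\,2}$,
and this sequence is square summable. So $|\phi|*|\phi|$ and $\kappa_2$ belong to $L^2(\R)$.

Let $\beta_n(x)=\beta(x)-\int\phi_n(x,y)\beta^*(y)dy$, and define $\beta_\phi(x)$ in the same
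way with $\phi$. By \eqref{ann},
$$
\beta_n(x)\Om_n=\int\phi_n(x,y)\beta^*(y)\,\xi_{xy}\,dy,\qquad
\xi_{xy}=(\Gamma_{(x,y)}-1)\Om_n .
$$
Normal ordering and Lemmas \ref{wick} and \ref{par} give
$$
\|\beta_n(x)\Om_n\|^2\le C\int|\phi(u)|^2h(u)^2du
+4\iint|\phi|(x,y)\,|\phi|(x,y')\,\kappa_2(y-y')\,dy\,dy' .
$$
The first integral is finite by \eqref{cross}. The second is at most
$C\|\,|\phi|*|\phi|\,\|_2\|\kappa_2\|_2$. Integrating in $x$ and passing to the limit, we get
$\sum_i\|\beta_\phi(f_i)\Om\|^2\le C$ for every finite orthonormal system $(f_i)$.

The operators $\beta_\phi((1-\phi^+\phi^{+*})^{-1/2}f)$ are the annihilators of a Bogoliubov
transform of $W$. By Proposition \ref{irr}, this is a regular irreducible representation of the
CCR, and $\Om$ has a finite expected number of particles in it. A regular representation having
a cyclic vector with this property is quasi-equivalent to the Fock representation
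\cite[Theorem 5.2.14]{BR}. So $W$ is unitarily equivalent to the representation on $\cH^+_I$.

By Proposition \ref{irr} for $(t,1)$, in both representations the algebra $B(E(t))\otimes1$ is the
commutant of the Weyl operators over $(t,1)$. Now (B) completes the proof.
\qed
\medskip

For the converse we first produce a Gaussian state.

\begin{Lem}\label{gauss}
Suppose that $\alpha_\phi^-$ is cocycle conjugate to a generalized CCR flow or to some
$\alpha^+_{\tilde\phi}$. Then there are a Hilbert space $\cH'$ and unit vectors
$\Xi\in\cH_I\otimes\cH'$, $\xi\in\cH'$ such that $\la\Xi,\Om\otimes\xi\ra\ne0$, and the fields $b(f)$
with step functions $f$ are Gaussian in the state $\Xi$, with mean and covariance bounded in the
$L^2$-norm.
\end{Lem}

\beginpf
For a generalized CCR flow consider the real vector space of additive cocycles $z=(z'_t+iz''_t)$,
where
$$
z'_t\in{\rm Ker}\,T_t^*,\quad z'_{t+t'}=z'_t+S_tz'_{t'},\qquad
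z''_t\in{\rm Ker}\,S_t^*,\quad z''_{t+t'}=z''_t+T_tz''_{t'},
$$
for all real $t,t'>0$. The $W^0(z_t)$ are gauge cocycles which commute up to scalars. Izumi
\cite[\S3]{I2} proved that the translates of $z'$ and $z''$ lying over $(0,t)$ span dense subspaces
of ${\rm Ker}\,T_t^*$ and ${\rm Ker}\,S_t^*$. So the translates of these gauge cocycles generate
$B(E(t))$. For $\alpha^+_{\tilde\phi}$ the same holds with $z_t=v1_{(0,t)}$.

Write these gauge cocycles in the form \eqref{gauge}, with parameters $v_z$, $U_z$. The affine maps
$v\mapsto U_zv+v_z$ commute. Let $V_0$ be the space of vectors fixed by all $U_z$. Diagonalizing the
$U_z$, we see that the induced affine maps of $V_0^\perp$ have a common fixed point. After conjugation
by a Weyl cocycle we may thus assume that all $v_z\in V_0$. Then $\Lambda_I(U_z)$ commutes with the
translates of all our cocycles. Hence it is a scalar, and $U_z=1$.

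The map $z\mapsto v_z$ is additive and continuous on lines, hence real-linear. It is onto $\C^N$,
since otherwise some $W_I(v)$, $v\ne0$, would commute with all the translates. So, for step functions
$f$, the operator $b(f)$ is a field operator of the boson flow plus a constant, both depending
linearly on $f$.

Take for $\Xi$ the vacuum of the boson flow. The mean and covariance are bounded because $W$ is
strongly continuous on $L^2(X)$. Replacing $\Xi$ by $W(g)\Xi$ changes only the mean. By Proposition
\ref{irr}, some choice of $g$ and $\xi$ makes the scalar product nonzero.
\qed
\medskip

\noindent{\bf Proof of Theorem \ref{thm1}, 2).} \
Assuming the conclusion of Lemma \ref{gauss}, we prove \eqref{main}. Let $\Delta$ be the set of
$x\in X^4$ with $x_1<x_2<x_3<x_4$ whose three gaps exceed $d/20$, where $d=x_4-x_1$. For a step
function $k$ supported in $\Delta$ put
$$
Z=\int\overline{k(x)}\,\hat\beta(x_1)\hat\beta(x_2)\hat\beta(x_3)\hat\beta(x_4)\,dx,\qquad
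\hat\beta(x)=\beta(x)\otimes1+i\,1\otimes\beta(x).
$$
In the state $\Xi\otimes\Xi$ any two operators $\hat\beta^*(f)$ have zero covariance, because
$1+i^2=0$. So Wick's formula for $ZZ^*$ contains no contractions inside $Z$ or inside $Z^*$, and
\begin{equation}\label{Zg}
\|Z^*(\Xi\otimes\Xi)\|\le C\|k\|_2 .
\end{equation}

Next we show that
\begin{equation}\label{Zf}
\Big\|Z(\Om\otimes\Om)+4\Big(\int\bar k\,F\Big)\Om\otimes\Om\Big\|\le C\|k\|_2+C\int|k|\,R,
\end{equation}
where $F(x)=\phi(x_1,x_3)\phi(x_2,x_4)$ and
$$
R(x)=\sum\big(h(d)\,|\phi|(x_i,x_j)\,|\phi|(x_l,x_m)+\kappa(x_i-x_j)\,\kappa_2(x_l-x_m)\big),
$$
the sum being taken over the permutations $(i,j,l,m)$ of $(1,2,3,4)$. Expand $Z(\Om\otimes\Om)$ by
\eqref{ann}. Consider first the summands in which the four variables are paired among themselves. By
Lemma \ref{par}, dropping their parity operators costs at most $C\int|k|R$. A pairing $M$ then gets
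the coefficient $2(-1)^{{\rm cr}(M)}$ from putting both pairs in the same tensor factor, and $-2$ from
putting them in different factors. The total is $-4$ for the crossing pairing and 0 for the other two.

In each remaining summand at least two variables are joined to creation points. By Lemma \ref{wick},
its squared norm is bounded by a sum of diagrams on two copies of $|k|$. Their edges are bounded by
$\kappa$, and an edge passing through a creation point is bounded by
$|\phi|*(\delta+\kappa)*|\phi|=\kappa_2$. There are three cases.

If no edge joins the two copies, the diagram is at most $(\int|k|R)^2$.

If four edges join them, it is at most $C\|k\|_2^2$, since $\kappa\in L^1$.

If two edges join them, then in each copy two variables are integrated against $\kappa$. When the other
two variables are fixed, $d$ is determined up to a constant factor, and the integral of $\kappa^2$ over
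the section of $\Delta$ is at most $Cd^{2\nu}$. By the Cauchy--Schwarz inequality the diagram is again at
most $C\|k\|_2^2$. This proves \eqref{Zf}.

Take the scalar product of $Z(\Om\otimes\xi)^{\otimes2}$ with $\Xi^{\otimes2}$. From \eqref{Zg} and
\eqref{Zf} we obtain
$$
\Big|\int\bar k\,F\Big|\le C\|k\|_2+C\int|k|\,R .
$$
By approximation this holds for all bounded $k$ supported in $\Delta\cap\{d>\eps\}$. On this set choose $k$
with modulus $(|F|-CR)_+$ and with the argument of $F$. Then $\|k\|_2\le C$, and letting $\eps\to0$ we get
$(|F|-CR)_+\in L^2(\Delta)$.

Let $\Delta_t$ be the part of $\Delta$ where $t\le d\le4t$. It contains all $x$ for which $x_3-x_1$ and
$x_4-x_2$ lie in $[t,2t]$ and $x_3-x_2\in[t/4,t/2]$. Hence $\|F\|_{L^2(\Delta_t)}\ge C^{-1}t^{1/2}m_t^2$ for
$t\le1/8$, and so
\begin{equation}\label{boot}
t^{1/2}m_t^2\le e_t+C\|R\|_{L^2(\Delta_t)},\qquad\sum_te_t^2<\infty .
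\end{equation}

Suppose that $m_t\le Ct^{\gamma-1/2}$ with $\nu\le\gamma\le1/4$; by \eqref{reg} this is true for $\gamma=\nu$.
Then $h(t)\le Ct^\gamma$. Apply Lemma \ref{conv} to $\kappa_2=|\phi|*\kappa$, using the bound
$\kappa\le C|u|^{\nu-1}$. Since $\kappa=|\phi|+\kappa_2$, we get $m_t(\kappa)\le Ct^{\gamma-1/2}$. A second
application gives $m_t(\kappa_2)\le Ct^{2\gamma-1/2}$. Therefore
$$
\|R\|_{L^2(\Delta_t)}\le Ct^{1/2}\,t^{3\gamma-1}=Ct^{3\gamma-1/2}.
$$
By \eqref{boot}, the supposition then holds with $\min(3\gamma/2,1/4)$ in place of $\gamma$. After finitely
many steps we reach $\gamma=1/4$. Now \eqref{boot} reads $c_t^2\le e_t+Ct^{1/4}$. Thus $\sum c_t^4<\infty$,
which is \eqref{main}.
\qed
\medskip

\noindent{\bf Proof of Corollary \ref{cor}.} \
The kernel \eqref{powers} is real. We have $h(t)\asymp t^{2s}$ for $s<1/4$, and $h(t)^2=O(t\log(1/t))$ for
$s\ge1/4$. So \eqref{main} holds exactly when $s>1/8$, and Theorem \ref{thm1} gives the first claim. Next,
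$U\phi\,U^T=(\det U)\phi$, and $\phi\notin L^2$ for $s\le1/4$. Hence $K_\phi=SU(2)$. Finally, the flow
$(\alpha^{(s)}_{\lambda t})$ has the kernel $\lambda\phi(\lambda u)\sim\lambda^{2s}\phi(u)$, and Theorem
\ref{thm2} distinguishes different values of $\lambda$.
\qed

\end{document}
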